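\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Associativity and the mirror theorem for toric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the mirror theorem of Brini, Carlet, Romano and
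Rossi, which identifies the equivariant quantum cohomology of a toric tree
with the Frobenius manifold of a rational reduction of the 2D-Toda hierarchy.
We show that a single associativity equation, written in the basis of torus
fixed points, determines the genus zero Gromov--Witten invariants from the
multiple covers of individual curves. On the mirror side we find coordinates
in which the residue formulas telescope. The enumeration of curves in a chain,
on which the original proof rests, becomes a corollary.

\medskip\noindent\textbf{Keywords.} Mirror symmetry, Gromov--Witten, WDVV
equations, toric trees, 2D-Toda.
\end{abstract}

\section{Introduction}

The family of functions
\begin{equation}\label{eq:lambda}
\lambda(z)=\re^{v}z^{\nu+b}\,
\frac{\prod_{k=0}^{a-1}(z-\re^{q_{-k}})}{\prod_{l=0}^{b-1}(z-\re^{-q_l})}
\end{equation}
links integrable systems to enumerative geometry. For integer $\nu$ it consists
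of the Lax symbols of a rational reduction of the 2D-Toda hierarchy, and
residue formulas in $\log\lambda$ turn its parameter space into a Frobenius
manifold $\cM^{(2)}_{a,b,\nu}$. The mirror theorem of Brini, Carlet, Romano
and Rossi \cite[Theorem~3.1]{BCRR} states that
\begin{equation}\label{eq:mirror}
QH_T(Y_{a,b})\simeq\cM^{(2)}_{a,b,\nu},\qquad \nu=\mu_1/\mu_2 .
\end{equation}
Here $Y_{a,b}$ is a toric Calabi--Yau threefold containing a chain of $a+b-1$
rational curves, called a \emph{toric tree}, and $T$ is its Calabi--Yau
two-torus, with equivariant parameters $\mu_1,\mu_2$.

Our aim is to prove Eq.~\eqref{eq:mirror} without knowing the Gromov--Witten
invariants of $Y_{a,b}$ in advance.

\subsection{Main results}

We prove the theorem for all $a,b$ and for every $\nu$ at which the quantum
cohomology is defined, with the same change of variables as in \cite{BCRR}
(Theorem~\ref{thm:mirror}). The argument has three parts. First, we use as
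coordinates on $\cM^{(2)}_{a,b,\nu}$ the corner values of the piecewise linear
approximation to $\log\lambda$. The residue sums then telescope, and yield the
fixed point formula for the intersection numbers of $Y_{a,b}$ together with a
sum of trilogarithms. Secondly, the product of two distinct fixed point
classes is zero classically. As a result, associativity expresses the
invariant of any curve class whose support contains three fixed points through
invariants of smaller classes. Thirdly, the classes that remain are the
multiples of a single link of the chain, and for these the two sides agree by
the Aspinwall--Morrison formula, whose short proof we include. The only facts
quoted from Gromov--Witten theory are its axioms and virtual localization.

Section~\ref{sec:B} treats the Landau--Ginzburg side. In Section~\ref{sec:A}
we describe the toric trees, prove the mirror theorem, and read off their
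invariants.

\subsection{Relation to other work}

The proof in \cite{BCRR} evaluates both sides of Eq.~\eqref{eq:mirror}. It
takes the invariants of all curve classes from the work of
Bryan--Katz--Leung \cite{BKL} and Karp--Liu--Mari\~no \cite{KLM}, lists the
triple intersections case by case, and concludes with a residue calculation
that is not written out. The cases $a=b=1$ and $b=0$ go back to
\cite{Br,BCR} and \cite{BCaR}. The later mirror theorem for ADE resolutions
\cite{BMS} also starts from known invariants. A second route, available for
general toric Calabi--Yau threefolds, combines the toric mirror theorem
\cite{Gi98} with a dimensional reduction to the mirror curve; see
Fang--Liu--Zong \cite{FLZ}. The present proof needs neither the enumeration of
curves in chains nor the toric mirror theorem.

Several of our tools are familiar. Computing dual prepotentials from residues
at the zeros and poles of $\lambda$ is standard \cite{Du,RS}, and trilogarithmic
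potentials were found in this way in \cite{RS} and, for the waterbag model, in
\cite{Ch}. Reconstruction from associativity is due to Kontsevich and Manin
\cite{KM}. Equivariant associativity was used to compute invariants of
Calabi--Yau orbifolds in \cite{BGP,CC}. Yu and Zong \cite{YZ} write the WDVV
equations of toric Calabi--Yau threefolds in the fixed point basis and propose
them as a source of recursions for open invariants. We are not aware of an
earlier statement of Lemma~\ref{lem:unique}. Lemma~\ref{lem:AM} is classical
\cite{AM,Ma,Vo}, and so is the choice of linearizations in its proof
\cite[Section~9.2]{CK}.

\section{Rational symbols and Frobenius manifolds}\label{sec:B}

\subsection{The residue formulas}

Fix $a,b\geq1$ and put $n=a+b$. Let $\eps_i=1$ for $1\le i\leq a$ and
$\eps_i=-1$ for $a<i\le n$, and set
\begin{equation}\label{eq:w}
w_i=\nu+|a-i|\quad(0\le i\le n),\qquad
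e_i=\eps_iw_{i-1}w_i\quad(1\le i\le n).
\end{equation}
Thus $w_{i-1}-w_i=\eps_i$ and $1/w_i-1/w_{i-1}=1/e_i$. We list the zeros and
poles in Eq.~\eqref{eq:lambda} as $x_i=\re^{y_i}$, where $y_{a-k}=q_{-k}$ and
$y_{a+1+l}=-q_l$. Then
\begin{equation}\label{eq:lambda2}
\lambda=\re^{v}z^{w_0}\prod_{j=1}^n(1-x_j/z)^{\eps_j},\qquad y_a+y_{a+1}=0 .
\end{equation}

\begin{defin}[\cite{BCRR}]
Let $\HH_{a,b,\nu}$ be the $n$-dimensional space of parameters $(v,q)$ for
which the $x_i$ are distinct. The structure $\cM^{(2)}_{a,b,\nu}$ consists of
the metric $\eta^{(2)}$ and the product $\star$ on $\HH_{a,b,\nu}$ given by
\begin{align}
\eta^{(2)}(X_1,X_2)&=\sum_{\zeta}\Res_{z=\zeta}
\frac{X_1(\log\lambda)X_2(\log\lambda)}{z\partial_z\log\lambda}\frac{\rd z}{z},
\label{eq:eta2}\\
\eta^{(2)}(X_1\star X_2,X_3)&=\sum_{\zeta}\Res_{z=\zeta}
\frac{X_1(\log\lambda)X_2(\log\lambda)X_3(\log\lambda)}
{z\partial_z\log\lambda}\frac{\rd z}{z},
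\label{eq:c2}
\end{align}
where $\zeta$ runs over $0,\infty,x_1,\dots,x_n$.
\end{defin}

\subsection{Flat coordinates and the prepotential}

Define linear functions on $\HH_{a,b,\nu}$ by
\begin{equation}\label{eq:st}
s_i=v+\sum_{j\leq i}\eps_jy_j,\qquad t_i=s_{i-1}+w_{i-1}y_i=s_i+w_iy_i .
\end{equation}
They have a simple meaning. For $|x_{i+1}|\ll|z|\ll|x_i|$ the function
$\log\lambda$ is close to $s_i+w_i\log z$, up to a multiple of $\pi\mathrm{i}$,
and the $t_i$ are the values at which consecutive linear pieces meet. Putting
$\tau_0=t_{a+1}$ and $\tau_i=y_{i+1}-y_i$, we have
\begin{equation}\label{eq:ttau}
t_{a+1}=\tau_0,\qquad t_{i+1}-t_i=w_i\tau_i\quad(1\le i<n).
\end{equation}
The $\tau_i$ are coordinates for every $\nu$. Indeed
$y_{a+1}=-y_a=\tau_a/2$ and $\tau_0=v+y_1+\dots+y_a+\nu y_{a+1}$, so that
\begin{equation}\label{eq:change}
\begin{gathered}
v=\tau_0+(a-\nu)\frac{\tau_a}{2}+\sum_{j=1}^{a-1}j\tau_j,\\
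q_{-k}=-\frac{\tau_a}{2}-\sum_{j=1}^{k}\tau_{a-j},\qquad
q_{l}=-\frac{\tau_a}{2}-\sum_{j=1}^{l}\tau_{a+j}.
\end{gathered}
\end{equation}
If no $w_i$ vanishes, the $t_i$ are coordinates as well.

\begin{prop}\label{prop:B}
Suppose that $w_0w_1\cdots w_n\neq0$. Then $\eta^{(2)}=\sum_i\rd t_i^2/e_i$,
and the tensor in Eq.~\eqref{eq:c2} is the third derivative of
\begin{equation}\label{eq:F2}
F^{(2)}=\sum_{i=1}^n\frac{t_i^3}{6e_i}
-\sum_{1\le i<j\le n}\eps_i\eps_j\Li_3\bigl(\re^{\tau_i+\dots+\tau_{j-1}}\bigr).
\end{equation}
The product $\star$ is associative, with unit $\partial_v$.
\end{prop}

\begin{proof}
The tensors are symmetric, so we may take all their arguments equal to one
vector $X$. A dot will denote the derivative along $X$. With
$f_j=x_j/(z-x_j)$, Eq.~\eqref{eq:lambda2} gives
\[
P:=z\partial_z\log\lambda=w_0+\sum_j\eps_jf_j,\qquad
G:=X(\log\lambda)=\dot v-\sum_j\eps_j\dot y_jf_j .
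\]
We need the sum $R_k$ of the residues of $G^kP^{-1}\rd z/z$ for $k=2,3$. Every
$f_j$ equals $0$ at $z=\infty$ and $-1$ at $z=0$, so
\begin{equation}\label{eq:R}
R_k=\frac{\dot s_n^k}{w_n}-\frac{\dot s_0^k}{w_0}+\sum_{i=1}^n r_{k,i},
\end{equation}
where $r_{k,i}$ is the residue at $x_i$.

At $x_i$ the functions $\rho=P-\eps_if_i$ and $g=G+\dot y_iP$ are regular. Put
$\theta_{ij}=-\theta_{ji}=x_j/(x_i-x_j)$ for $i<j$. Then $f_j(x_i)$ equals
$\theta_{ij}$ if $j>i$ and $\theta_{ij}-1$ if $j<i$, whence
\[
\rho(x_i)=w_{i-1}+\sum_{j\neq i}\eps_j\theta_{ij},\qquad
g(x_i)=\dot t_i+\sum_{j\neq i}\eps_j\theta_{ij}(\dot y_i-\dot y_j).
\]
Since $G=g-\dot y_iP$, the polar parts of $G^2/P$ and $G^3/P$ are those of
$\dot y_i^2P$ and $3\dot y_i^2gP-\dot y_i^3P^2$. The residues of
$f_i\,\rd z/z$ and $f_i^2\,\rd z/z$ are $1$ and $-1$. Hence
$r_{2,i}=\eps_i\dot y_i^2$ and
\begin{equation}\label{eq:r3}
r_{3,i}=3\eps_i\dot y_i^2g(x_i)-\dot y_i^3\bigl(2\eps_i\rho(x_i)-1\bigr)
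=\gamma_i+\sum_{j\neq i}\eps_i\eps_j\theta_{ij}
\bigl(\dot y_i^3-3\dot y_i^2\dot y_j\bigr),
\end{equation}
where $\gamma_i=3\eps_i\dot t_i\dot y_i^2-\eps_i(w_{i-1}+w_i)\dot y_i^3$. On
the other hand, substituting $s_i=t_i-w_iy_i$ and $s_{i-1}=t_i-w_{i-1}y_i$
gives
\[
\frac{\dot s_i^2}{w_i}-\frac{\dot s_{i-1}^2}{w_{i-1}}
=\frac{\dot t_i^2}{e_i}-r_{2,i},\qquad
\frac{\dot s_i^3}{w_i}-\frac{\dot s_{i-1}^3}{w_{i-1}}
=\frac{\dot t_i^3}{e_i}-\gamma_i .
\]
Sum these over $i$, and pair the terms $(i,j)$ and $(j,i)$ from
Eq.~\eqref{eq:r3}. Then Eq.~\eqref{eq:R} becomes
\[
R_2=\sum_i\frac{\dot t_i^2}{e_i},\qquad
R_3=\sum_i\frac{\dot t_i^3}{e_i}
-\sum_{i<j}\eps_i\eps_j\theta_{ij}(\dot y_j-\dot y_i)^3 .
\]
These are the required formulas, because $\theta_{ij}$ is the third derivative
of $\Li_3(\re^u)$ at $u=y_j-y_i$.

For associativity, write $P=p(z)/\prod_j(z-x_j)$. The polynomial $p$ has
degree $n$ and does not vanish at $0$ or at any $x_j$. Let $\kappa(X)$ be the
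class of $X(\log\lambda)$ in the $n$-dimensional algebra $J=\bbC[z]/(p)$. By
the residue theorem, Eqs.~\eqref{eq:eta2} and \eqref{eq:c2} are the values on
$\kappa(X_1)\kappa(X_2)$ and $\kappa(X_1)\kappa(X_2)\kappa(X_3)$ of the linear
form
\[
f\mapsto-\sum_{p(\zeta)=0}\Res_{z=\zeta}\frac{f}{P}\frac{\rd z}{z}
\]
on $J$. As $\eta^{(2)}$ is non-degenerate, $\kappa$ is injective, hence
bijective, and it carries $\star$ to the product of $J$. Finally
$\kappa(\partial_v)=1$.
\end{proof}

\section{Quantum cohomology of toric trees}\label{sec:A}

\subsection{The fan and the torus action}

Consider the lattice points $A_j=(0,j,1)$ for $0\le j\le a$ and $B_k=(1,-k,1)$
for $0\le k\le b$. The fan of $Y=Y_{a,b}$ is the cone over the triangulation
of their convex hull by the segments
\[
E_i=A_{a-i}B_0\quad(0\le i\le a),\qquad E_i=A_0B_{i-a}\quad(a\le i\le n).
\]
The triangle between $E_{i-1}$ and $E_i$ gives a fixed point $p_i$, and $E_i$
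gives a toric curve $L_i$. The compact toric curves are $L_1,\dots,L_{n-1}$.
They form a basis of $H_2(Y,\bbZ)$, and $L_i$ joins $p_i$ to $p_{i+1}$. The
normal bundle of $L_i$ is $\cO(-1)^{\oplus2}$ if $\eps_i\neq\eps_{i+1}$, and
$\cO\oplus\cO(-2)$ otherwise.

The torus $T$ of \cite{BCRR} scales the homogeneous coordinates of
$A_1,A_0,B_0$ with weights\footnote{The opposite sign convention replaces
$(\mu_1,\mu_2)$ by $(-\mu_1,-\mu_2)$ and leaves $\nu$ unchanged.}
$-\mu_1$, $\mu_1+\mu_2$, $-\mu_2$. Its tangent weights at $p_i$ are therefore
the coefficients of
\[
\xi=-\mu_1A_1+(\mu_1+\mu_2)A_0-\mu_2B_0=(-\mu_2,-\mu_1,0)
\]
in the basis formed by the vertices of the $i$-th triangle, and they add up to
zero. The linear form $m\mapsto m_2+(j+k)m_1-jm_3$ vanishes at $A_j$ and
$B_k$. It equals $1$ at $A_{j+1}$ and $B_{k-1}$, and $-1$ at $A_{j-1}$ and
$B_{k+1}$. If $E_i=A_jB_k$, its value at $\xi$ is $-\mu_2w_i$, where
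$\nu=\mu_1/\mu_2$. So the weights at $p_i$ are
\begin{equation}\label{eq:weights}
\mu_2w_{i-1}\ \ (\text{along }L_{i-1}),\qquad
-\mu_2w_i\ \ (\text{along }L_i),\qquad -\mu_2\eps_i,
\end{equation}
with product $\mu_2^3e_i$. They are pairwise independent linear forms in
$\mu_1,\mu_2$. Hence the $p_i$ are the only $T$-fixed points, and
$L_1,\dots,L_{n-1}$ are the only irreducible compact $T$-invariant curves.

\subsubsection{The Gromov--Witten potential}

The genus zero equivariant invariants of $Y$ are defined by virtual
localization, and we use their standard properties \cite{Gi96,GP}. In degree
zero they reduce to the triple intersection numbers. In a class $\beta\neq0$,
an insertion of $\mathbf 1$ gives zero, and an insertion of $\omega\in H^2_T(Y)$
multiplies the invariant by $\int_\beta\omega$. The quantum product $\circ$,
defined by the third derivatives of the potential $F$ and the equivariant
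Poincar\'e pairing $\eta$, is associative.

Let $N_\beta$ be the invariant of class $\beta\neq 0$ without insertions. By
localization it vanishes unless $\beta=\sum d_i[L_i]$ with all $d_i\geq0$; we
write $\beta>0$ for such classes. The virtual dimension is zero, so $N_\beta$
is homogeneous of degree zero in $\mu_1,\mu_2$. Let $\omega_1,\dots,\omega_{n-1}$
be dual to the $[L_i]$, lifted to $H^2_T(Y)$ so as to vanish at $p_{a+1}$, and
write $\tau=\tau_0\mathbf 1+\sum\tau_i\omega_i$. By homogeneity, $F$ and
$\mu_2\eta$ depend on $(\tau_0,\mu_1,\mu_2)$ only through $\tau_0/\mu_2$ and
$\nu$. We may therefore set $\mu_2=1$ and work over $\bbK=\bbC(\nu)$.

Put $t_i=\tau|_{p_i}$. Localization on $L_i$ gives
$\tau_i=(t_{i+1}-t_i)/w_i$, and $t_{a+1}=\tau_0$. These are exactly the
relations in Eq.~\eqref{eq:ttau}, so the symbols $t_i$ mean the same functions
of $\tau$ on both sides. In particular $\mathbf 1,\omega_1,\dots,\omega_{n-1}$
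span the localized equivariant cohomology $\bbK^n$. Regarding $\beta$ as the
linear function $\sum d_i\tau_i$, we obtain
\begin{equation}\label{eq:F}
\eta=\sum_{i=1}^n\frac{\rd t_i^2}{e_i},\qquad
F=\sum_{i=1}^n\frac{t_i^3}{6e_i}+\sum_{\beta>0}N_\beta\,\re^{\beta},
\end{equation}
where the last sum is a formal series in
$\re^{\tau_1},\dots,\re^{\tau_{n-1}}$.

\subsection{The mirror theorem}

\begin{thm}\label{thm:mirror}
Let $a,b\geq1$, and let $\nu=\mu_1/\mu_2$ be an indeterminate or any complex
number other than $-a$ and $-b$. In the normalization $\mu_2=1$, the change of
variables in Eq.~\eqref{eq:change} is an isomorphism of Frobenius manifolds
\[
QH_T(Y_{a,b})\simeq\cM^{(2)}_{a,b,\nu}.
\]
For general $\mu_2$ one replaces $\tau_0$ by $\tau_0/\mu_2$ in
Eq.~\eqref{eq:change}; the prepotentials again coincide, and
$\eta^{(2)}=\mu_2\eta$.
\end{thm}

The two excluded values are poles of the Poincar\'e pairing, as the proof will
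show, so the left-hand side does not exist there. The main step is a
uniqueness statement.

\begin{lem}\label{lem:unique}
Let $\eta$ and $F$ have the form of Eq.~\eqref{eq:F}, with arbitrary
coefficients $N_\beta\in\bbK$. If the product they define is associative, then
all the $N_\beta$ are determined by the coefficients $N_{d[L_i]}$, for
$d\geq1$ and $1\le i<n$.
\end{lem}

\begin{proof}
Let $\phi_i=\partial/\partial t_i$. For $\beta=\sum d_i[L_i]$, and with
$d_0=d_n=0$, put
\[
\beta_i=\frac{\partial\beta}{\partial t_i}
=\frac{d_{i-1}}{w_{i-1}}-\frac{d_i}{w_i}.
\]
The ratio $w_{i-1}/w_i$ is a non-constant function of $\nu$, so $\beta_i\neq0$
as soon as $d_{i-1}$ or $d_i$ is non-zero. Suppose that $\beta>0$ is not a
multiple of a single $[L_m]$. Two different links of the chain have at least
three endpoints, so there are distinct $i,j,k$ with
$\beta_i\beta_j\beta_k\neq0$.

Now consider the associativity equation
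\begin{equation}\label{eq:wdvv}
\eta(\phi_i\circ\phi_i,\ \phi_j\circ\phi_k)
=\eta(\phi_i\circ\phi_j,\ \phi_i\circ\phi_k).
\end{equation}
The constant term of $\phi_i\circ\phi_i$ is $\phi_i$, and the other three
products have no constant term. The coefficient of $\re^\beta$ in
Eq.~\eqref{eq:wdvv} therefore reads
\[
\beta_i\beta_j\beta_k\,N_\beta
=\sum_{\substack{\beta'+\beta''=\beta\\ \beta',\beta''>0}}
N_{\beta'}N_{\beta''}\,\beta'_i\beta''_k
\bigl(\beta'_j\beta''_i-\beta'_i\beta''_j\bigr)
\sum_{l=1}^n e_l\beta'_l\beta''_l ,
\]
and induction on $\sum d_i$ proves the lemma.
\end{proof}

The initial data are given by the Aspinwall--Morrison formula.

\begin{lem}\label{lem:AM}
The invariants of $Y$ satisfy $N_{d[L_i]}=-\eps_i\eps_{i+1}/d^3$.
\end{lem}

\begin{proof}
The $T$-fixed maps of class $d[L_i]$ factor through $L=L_i$. By virtual
localization,
\[
N_{d[L]}=\int_{\overline{\cM}_{0,0}(L,d)}e_T\bigl(-R\pi_*f^*V\bigr),
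\]
where $V$ is the normal bundle of $L$, $\pi$ is the universal curve and $f$ is
the universal map.

Suppose that $V\simeq\cO(-1)^{\oplus2}$. The integrand is the Euler class of
the bundle $R^1\pi_*f^*V$, whose rank $2d-2$ is the dimension of the moduli
space. The integral is thus a number, independent of the action and of its
lift to $V$. Let $\bbC^*$ act on $L$ with tangent weight $d$ at $0$, and lift
the action so that one summand of $V$ has weight zero at $0$ and the other has
weight zero at $\infty$. If a fixed map has a reducible source, two of its
non-contracted components are joined over $0$ or $\infty$. The normalization
sequence then gives a trivial subbundle of weight zero in $R^1\pi_*f^*V$, and
the fixed locus contributes nothing. Only the map $z\mapsto z^d$ remains. It
has $d$ automorphisms. The weights of $H^1(f^*V)$ are the integers $k$ with
$0<|k|<d$, and the tangent weights of the moduli space are the integers $k$
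with $1<|k|\le d$. So the integral is
\[
\frac1d\cdot\frac{\prod_{k=1}^{d-1}(-k^2)}{\prod_{k=2}^{d}(-k^2)}=\frac1{d^3}.
\]

Suppose instead that $V\simeq\cO\oplus\cO(-2)$. Write $\cO_u$ for the trivial
line bundle of weight $u$. By Eq.~\eqref{eq:weights},
$V=\cO_u\oplus(K_L\otimes\cO_{-u})$ with $u=-\eps_i$. The Euler sequence gives
an equivariant exact sequence
\[
0\to K_L\otimes\cO_{-u}\to V'\to\cO_{-u}\to0,\qquad
V'\simeq\cO(-1)^{\oplus2}.
\]
Hence $V=V'+\cO_u-\cO_{-u}$ in equivariant $K$-theory. The integrand is that
of $V'$ multiplied by $(-u)/u=-1$, and the integral is $-1/d^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
By the homogeneity noted above, we may take $\mu_2=1$. First let $\nu$ be an
indeterminate. By Proposition~\ref{prop:B} and Eq.~\eqref{eq:F},
$\eta^{(2)}=\eta$. Expanding $\Li_3(x)=\sum_{d\geq1}x^d/d^3$ puts $F^{(2)}$ in
the form of Eq.~\eqref{eq:F}, with coefficient $-\eps_i\eps_{i+1}/d^3$ for the
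class $d[L_i]$. The associativity of $\star$ is an identity between rational
functions of $\nu$ and the $\re^{\tau_i}$, so it holds for this expansion over
$\bbK$. Lemmas~\ref{lem:unique} and \ref{lem:AM} now give $F=F^{(2)}$.

It remains to specialize $\nu$. Eqs.~\eqref{eq:R} and \eqref{eq:r3} are valid
whenever $w_0w_n=(\nu+a)(\nu+b)\neq0$. They show that, in the coordinates
$\tau_i$, the tensors \eqref{eq:eta2} and \eqref{eq:c2} are regular in $\nu$
on this set. The identities just proved therefore hold at every such $\nu$,
including the integers at which an intermediate $w_i$ vanishes. By
Eq.~\eqref{eq:ttau}, the Gram determinant of $\eta$ in these coordinates is
\[
\frac{(w_1\cdots w_{n-1})^2}{e_1\cdots e_n}=\pm\frac{1}{(\nu+a)(\nu+b)} .
\]
So $\eta$ is non-degenerate for $\nu\neq-a,-b$, and has a pole at these two
values.
\end{proof}

\subsection{Further consequences}

Comparing coefficients in $F=F^{(2)}$ recovers the genus zero formula that
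\cite{BCRR} takes from \cite{BKL,KLM}.

\begin{cor}
If $\beta=d([L_i]+\dots+[L_{j-1}])$ with $d\geq1$ and $i<j$, then
$N_\beta=-\eps_i\eps_j/d^3$. All other $N_\beta$ vanish.
\end{cor}

\begin{rmk}
The order of the signs played no role. Take any sequence $\eps_1,\dots,\eps_n$
with $a$ plus signs and $b$ minus signs, allowing $a=0$ or $b=0$. Put
$w_0=\nu+a$ and $w_i=w_{i-1}-\eps_i$. Starting from $E_0=A_aB_0$, obtain $E_i$
from $E_{i-1}=A_jB_k$ by lowering $j$ if $\eps_i=1$ and by raising $k$ if
$\eps_i=-1$. This produces every toric crepant resolution of the cone over the
trapezoid, and we let $T$ act through $\xi=(-\mu_2,-\mu_1,0)$ as before. The
conditions $y_a+y_{a+1}=0$ and $\tau_0=t_{a+1}$ only fix the scale of $z$ and
the lifts of the $\omega_i$, and may be replaced by $y_1=0$ and $\tau_0=t_1$.
Apart from the explicit form of Eq.~\eqref{eq:change}, the proof is then
unchanged. The quantum cohomologies of these resolutions are thus expansions
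of one Landau--Ginzburg model, in the regions given by the different orderings
of its zeros and poles.
\end{rmk}

\end{document}
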